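# Spin-Flavor Symmetry of Large N Baryons from Confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contracted $SU(4)$ symmetry of large $N_c$ baryons is usually derived by assuming that $g_A$ is of order $N_c$, or by expanding about a quark model state. We derive it from confinement instead. The planar equations of motion show that a nucleon with no isovector matrix element of order $N_c$ could be pulled into two halves at a cost independent of their separation. Such matrix elements must therefore exist. The baryon tower, its $1/N_c$ splittings and the relations among the axial couplings then follow, whatever the size of $g_A$.

## 1. Introduction

Baryons in large $N_c$ QCD have a contracted $SU(4)$ symmetry, which is the basis of the $1/N_c$ expansion for their masses and couplings [1–5]. Its derivation needs one input that the counting rules do not supply. They bound the axial coupling only from above, and $g_A\sim N_c$ has to be assumed [5]. This paper replaces that assumption by confinement. We find the following.

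- There is a lower bound to go with the counting rules. Some isovector quark bilinears must be of order $N_c$ in the nucleon. In fact, no nontrivial isospin rotation leaves the classical $N_c=\infty$ nucleon unchanged.
- For every half-integer isospin $I$, there are baryons within $O(1/N_c)$ of the nucleon.
- If the nucleon has no degenerate $I=1/2$ partner, these baryons form exactly the $I=J$ representation of contracted $SU(4)$. The ratios of axial couplings take their Skyrme model values, with errors of order $1/(N_cg_A)$.
- Even without the confinement assumption, the gap between $I=1/2$ and $I=3/2$ closes as $N_c\to\infty$.
- The argument extends to unequal quark masses, to strangeness of order $N_c$, and to nuclei.

The assumption $g_A\sim N_c$ is disputed. Hidaka, Kojo, McLerran and Pisarski proposed that $g_A$ is of order one [6], and this picture is still used for dense matter [7].

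The diagrammatic method of Refs. [8,9] gives the $1/N_c$ expansion without reference to $g_A$. It starts, however, from $N_c$ quarks in a common orbital, a state that already has isovector matrix elements of order $N_c$. One assumes that the low-lying baryons have the quantum numbers of that state and that the expansion about it can be summed, and one again obtains upper bounds. Without its assumption, neither method excludes a nucleon with no large isovector matrix element and a spectrum $M+\delta\,(I-\tfrac12)$, with $\delta$ of order one. That possibility is excluded here.

The derivation has the usual standard of rigor of large $N_c$ arguments. It rests on three general properties of the theory, listed in Sec. 2, which have not been proved mathematically for four-dimensional QCD. It does not show that $g_A$ itself is of order $N_c$.

## 2. Counting Rules and Planar Equations

Take two flavors of equal nonzero mass, and $N_c$ odd. The flavor structure of the planar equations is easiest to see with a spatial lattice [10]:

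$$
H=\frac{\lambda}{2N_c}\sum_{\rm links}E^AE^A-\frac{N_c}{\lambda}\sum_p{\rm tr}\,(U_p+U_p^\dagger)
+\sum_{\rm links}\big(q_x^\dagger\Gamma Uq_y+{\rm h.c.}\big)+\sum_xq_x^\dagger\big[\mu+V(x,t)\big]q_x .
\tag{1}
$$

Here $\lambda$ is the 't Hooft coupling [11], $U$ is the variable on the link $(x,y)$, and $[E^A,U]=T^AU$. The Dirac matrices $\Gamma$ and $\mu$ are flavor independent. We have added an external potential $V={\rm diag}(V_u,V_d)$.

Let $e=T^AE^A/N_c$, and let $w$ be an ordered, gauge covariant product of the color matrices $U$, $U^\dagger$ and $e$ along a path. The normalized color singlets are the loops and the bilinears,

$$
{\cal W}(w)=\frac1{N_c}{\rm tr}\,w,\qquad B_{fg}(w)=\frac1{N_c}\,q^\dagger_{xf}\,w\,q_{yg}.
\tag{2}
$$

Dirac indices are included in the label $w$, so $B(w)$ is a matrix in flavor only. The commutator of any two of these operators is a polynomial in them with coefficients at most of order $1/N_c$.

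Using $T^A_{ab}T^A_{cd}=\frac12(\delta_{ad}\delta_{bc}-\delta_{ab}\delta_{cd}/N_c)$, the exact Heisenberg equations are

$$
\begin{aligned}
\dot U&=i\lambda\Big(e-\frac{C_F}{2N_c}\Big)U,\qquad
\dot q_x=-i\sum_yD_{xy}(U)\,q_y-iV(x,t)\,q_x,\\
\dot e&=\frac i2\Big[\frac1\lambda\sum_p(U_p-U_p^\dagger)+\frac1{N_c}\sum_h\big(\chi_hq^\dagger_{xh}-q_{xh}\chi_h^\dagger\big)\Big]_{\rm traceless}.
\end{aligned}
\tag{3}
$$

In these equations $C_F=(N_c^2-1)/2N_c$, $D$ is the Dirac operator of Eq. 1, $\chi=\Gamma Uq_y$, and $h$ is a flavor index. The sum on $p$ is over the plaquettes that begin with the link.

Now differentiate Eq. 2 by the product rule. Apart from the terms containing $V$, there are three kinds of terms.

1. Most terms replace $w$ by another product $w'$. Removing the trace of the plaquette term also multiplies by a loop.
2. The quark term in $\dot e$, inserted in a bilinear, cuts it in two. This gives $\sum_hB_{fh}(w_1)B_{hg}(w_2)$ with a coefficient of order one.
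3. The same term inserted in a loop, or its trace part inserted anywhere, gives a flavor trace $\sum_hB_{hh}$ with a coefficient of order $1/N_c$.

The third kind drops out at large $N_c$, leaving

$$
\begin{aligned}
\dot{\cal W}(w)&=F_w[{\cal W}],\\
\dot B(w)&=\sum K_{ww'}[{\cal W}]\,B(w')+\sum c_{ww_1w_2}\,B(w_1)B(w_2)+iV(x)B(w)-iB(w)V(y).
\end{aligned}
\tag{4}
$$

The coefficients will not be needed. What matters is that the loops evolve independently of the quarks, and that **the equation for $B$ contains flavor matrix products but no flavor traces**. Coleman and Witten used the corresponding property of the planar effective potential to study the vacuum [12].

We make three assumptions.

**(A) The large $N_c$ limit is classical** [13]. In the states considered below, correlation functions of the operators in Eq. 2 have finite limits and obey the usual counting rules [14]. The operators commute in the limit, so a state defines a probability distribution over their values. We call a set of values a *configuration*. Over any fixed time interval, a configuration evolves deterministically by Eq. 4. As usual, this structure is taken to survive the continuum limit, with operators smeared where necessary.

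**(B) The nucleon is an ordinary particle** [14]. The lightest state of baryon number one has $I=1/2$, a mass $M$ of order $N_c$, and a size of order one. A weak, slowly varying potential coupled to quark number moves it according to Newton's law, with arbitrarily little excitation.

**(C) Quarks are confined.** Suppose that the quark number inside a sphere of radius $r$, divided by $N_c$, stays a fixed distance from the integers over a range of $r$ of length $L$. Then for large $L$ the energy above the vacuum obeys

$$
E\ge\sigma N_cL,
\tag{5}
$$

with $\sigma>0$ independent of $N_c$ and $L$.

Assumption (C) makes no reference to flavor or to the structure of baryons. By Gauss's law, $k$ quarks inside a sphere send $k$ units of $Z_{N_c}$ flux through it, and Eq. 5 says that the $k$-string tension is of order $N_c$ when $k/N_c$ is fixed. Both the sine law and Casimir scaling, the two forms with which lattice results are compared, have this property [15]. So does the chiral Lagrangian. A hedgehog whose profile is held at $\pi/2$ over a range of radii encloses half a unit of baryon number, and costs at least $4\pi f_\pi^2\sim N_c$ per unit length.

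One consequence of (A) and (B) will be used repeatedly. Let $\psi$ be a nucleon wave packet at rest whose width is independent of $N_c$, and let $F$ be any fixed polynomial in the operators of Eq. 2. Set $V=0$, measure energies from the vacuum, and write $H'=H-M$. Then

$$
F^\dagger H'F+FH'F^\dagger=[F^\dagger,[H,F]]+F^\dagger FH'+H'FF^\dagger .
\tag{6}
$$

By Eq. 3, $[H,F]$ is a polynomial with coefficients of order one, so the double commutator is $O(1/N_c)$. The last two terms also have expectation values of order $1/N_c$, because $H'$ acts on $\psi$ as ${\bf P}^2/2M$. Both terms on the left are non-negative, and so

$$
0\le\langle\psi|F^\dagger(H-M)F|\psi\rangle\le\frac{c_F}{N_c}.
\tag{7}
$$

This use of the double commutator comes from the theory of low-lying states in finite antiferromagnets [16].

Let $\cal M$ be the support of the nucleon's probability distribution, averaged over its spin and isospin states. If $F$ is sharply peaked at a point of $\cal M$, then $F\psi$ is a physical state that approximates that configuration. By Eq. 7, its energy is $M+O(1/N_c)$. We may therefore prepare the baryon in any configuration of $\cal M$.

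## 3. A Consistency Condition from Confinement

Suppose that a configuration in $\cal M$ is unchanged by an isospin rotation through an angle $\theta\neq0$ (mod $2\pi$). Since $\cal M$ is isospin invariant, we may take the axis to be the 3-axis. The rotation multiplies $B_{ud}$ and $B_{du}$ by $e^{\pm i\theta}$, so

$$
B(w)={\rm diag}\big(b_u(w),\,b_d(w)\big)\quad\text{for every }w .
\tag{8}
$$

The nucleon has isospin of order one, so the configuration contains $N_c/2$ quarks of each flavor at leading order.

Equation 4 preserves the form of Eq. 8, and splits into two independent equations. The history of $b_u$ depends on $V_u$ but not on $V_d$, and the history of $b_d$ depends on $V_d$ but not on $V_u$.

Fix a large distance $L$ and a small number $\epsilon$. By (B), there is a potential $v(x,t)$, vanishing at early and late times, such that $V_u=V_d=v$ carries the baryon from the origin to a point a distance $L$ away and does work less than $\epsilon N_c$. The force and the mass are both proportional to $N_c$, so $v$ and its duration can be chosen independent of $N_c$. The work is $E_u+E_d$, where

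$$
E_f=\int dt\,d^3x\;\frac{\partial v}{\partial t}\,\big\langle q_f^\dagger q_f\big\rangle .
\tag{9}
$$

Now let $N_c\to\infty$, and compare four experiments with the same initial configuration.

| $(V_u,V_d)$ | $u$ quarks end at | $d$ quarks end at | Work done |
|---|---|---|---|
| $(0,0)$ | $0$ | $0$ | $0$ |
| $(v,v)$ | $L$ | $L$ | $E_u+E_d$ |
| $(v,0)$ | $L$ | $0$ | $E_u$ |
| $(0,v)$ | $0$ | $L$ | $E_d$ |

The first two rows follow from (B). The last two follow from the first two, because each flavor responds only to its own potential. The entries for the work hold up to $o(N_c)$.

No state of baryon number one is lighter than $M$, so the fourth row gives $E_d\ge-o(N_c)$. The second row then gives $E_u\le\epsilon N_c+o(N_c)$.

Consider the final state of the third experiment. Let $r_0$ be a fixed radius, large compared with the size of the baryon. Every sphere about the origin with $r_0<r<L-r_0$ contains approximately $N_c/2$ quarks. Equation 5 therefore requires

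$$
\sigma\,(L-2r_0)\le\frac{M}{N_c}+\epsilon .
\tag{10}
$$

The right-hand side does not depend on $L$, which was arbitrary. This is a contradiction, and Eq. 8 is impossible.

We have thus obtained a consistency condition: **the isospin group $SO(3)$ acts freely on $\cal M$.** An equivalent statement uses the hermitian isovector bilinears

$$
b^a=\frac1{N_c}\,q^\dagger\tau^aw\,q+{\rm h.c.},
\tag{11}
$$

where $w$ may include a phase. In every configuration of $\cal M$, at least two of these vectors are nonzero and linearly independent. Otherwise a rotation about their common direction would leave the configuration fixed.

The physical reason is visible in Eq. 4. The only force of order $N_c$ between the $u$ and $d$ quarks comes from the exchange term $B_{ud}B_{du}$. Without it, nothing at that order would bind the two halves of the nucleon. The logic resembles that of the Lieb–Schultz–Mattis theorem [17], in which a fractional charge forbids a featureless ground state.

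The condition agrees with the known examples. The Skyrmion and the quark model hedgehog are changed by every nontrivial isospin rotation. A baryon made of $N_c$ up quarks is invariant under rotations about the 3-axis, and this is allowed because each of its flavors carries integer baryon number.

## 4. The Baryon Tower

Choose a bilinear $b^a$ that does not vanish identically on $\cal M$. Let $F=(b^1+ib^2)^k$ act on a proton. This operator is the highest component of an isospin $k$ tensor, so $F\psi$ has $I=k+1/2$ exactly.

The squared norm of $F\psi$ tends to the average of $[(b^1)^2+(b^2)^2]^k$. This average is the same for the proton and the neutron. It is positive, because the distribution averaged over the two is isospin invariant and $b^a$ is not identically zero. Equation 7 then bounds the lowest mass of isospin $I$:

$$
M_I-M\le\frac{c_I}{N_c},\qquad I=\tfrac32,\tfrac52,\dots
\tag{12}
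$$

For large $N_c$ these states lie below the $\pi N$ threshold, so they are stable baryons.

To count them, let ${\cal H}_0$ be the large $N_c$ limit of the space of all states $F\psi$. The center of the baryon is a classical coordinate that isospin does not move. We factor it out, and measure configurations from it.

The free action defines an orientation for each configuration. List the bilinears of Eq. 11 in a fixed order, and orthonormalize the first two that are linearly independent. Together with their cross product, they form a triad of isovectors $X^{ia}$, $i=1,2,3$. At this stage $i$ is only a label. A configuration is specified by the matrix $X\in SO(3)$ and a set $y$ of isospin invariants.

Functions of $X$ act on ${\cal H}_0$ and transform covariantly under isospin. Mackey's imprimitivity theorem [18] states that a unitary representation of a compact group $G$ that carries a covariant action of the functions on $G/K$ is induced from a representation of $K$. Here $G=SU(2)$, and $K=Z_2$ acts as $-1$. Hence

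$$
{\cal H}_0=L^2_{\rm odd}\big(SU(2)\big)\otimes{\cal V},
\tag{13}
$$

where isospin and $X$ act on the first factor, and functions of $y$ act on $\cal V$. By the Peter–Weyl theorem, each half-integer isospin $I$ occurs $(2I+1)\dim{\cal V}$ times, counting spin states.

So far nothing has been assumed about spin. Suppose now that the nucleon has $J=1/2$, and that all other $I=1/2$ states remain a finite distance above it. This takes the place of the choice of the simplest representation in Refs. [4,5]. By Eq. 7, the $I=1/2$ states in ${\cal H}_0$ are then the two spin states of the nucleon, so $\dim{\cal V}=1$. Every function of $y$ is therefore constant, and $\cal M$ is a single copy of $SO(3)$.

A spatial rotation $r$ commutes with isospin, so it acts on the label $i$ as $X\to\varphi(r)X$, where $\varphi$ is a homomorphism of $SO(3)$ into itself. If $\varphi$ were trivial, rotations would commute with both isospin and $X$. These act irreducibly on ${\cal H}_0$, so every state would have $J=0$, which is false. Thus $\varphi$ is an automorphism, and a constant rotation of the triad makes it the identity. The label $i$ is then a spin index, and

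$$
[X^{ia},X^{jb}]=0,\qquad[J^i,X^{jb}]=i\epsilon_{ijk}X^{kb},\qquad[I^a,X^{jb}]=i\epsilon_{abc}X^{jc},\qquad X^{ia}X^{ib}=\delta^{ab}.
\tag{14}
$$

This is the contracted $SU(4)$ algebra. Spin and isospin act on $L^2_{\rm odd}(SU(2))$ from opposite sides, so the spectrum is $I=J=1/2,3/2,\dots$, with each multiplet occurring once. Neither pions nor the axial current entered the derivation.

## 5. $1/N_c$ Corrections

The form of the corrections is known from Refs. [2–4]. We need only check that their derivation no longer depends on $g_A$.

On $\cal M$, every isovector bilinear has the form $b^a=u^iX^{ia}$ for some constant vector $u^i$. By Sec. 3, $u^i\neq0$ for at least one of them. Taking combinations of its rotated copies gives a quark bilinear whose matrix elements in the tower are

$$
O^{ia}=N_cX^{ia}+X_1^{ia}+O(1/N_c).
\tag{15}
$$

As in Refs. [2–4], matrix elements are taken to have expansions in integer powers of $1/N_c$. Write the axial current in the same way, $A^{ia}=N_ca_0^{ia}+a_1^{ia}+O(1/N_c)$, but allow $a_0$ to vanish.

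Now scatter external sources coupled to $O$ and $A$ from a baryon. The counting rules bound the connected amplitudes by $O(N_c)$. The residues of the baryon pole terms are nested commutators [2], so, with indices suppressed,

$$
[O,A]=O(N_c),\qquad[O,[O,O]]=O(N_c),\qquad[O,[O,A]]=O(N_c).
\tag{16}
$$

The first condition gives $[X,a_0]=0$. Thus $a_0$ is a function of $X$ with spin one and isospin one, and is proportional to $X$. The second condition is the one solved by Dashen and Manohar [2], and gives $X_1\propto X$.

The third then reduces to $[X,[X,a_1]]=0$, so $a_1$ is at most linear in $J$. The only such operators with the right quantum numbers are $X^{ia}$ and $\epsilon_{ijk}\{J^j,X^{ka}\}$, and time reversal forbids the second. Hence

$$
A^{ia}=g\,X^{ia}+O(1/N_c),
\tag{17}
$$

where the single number $g$ may have any size up to order $N_c$.

The ratios of the $NN$, $N\Delta$ and $\Delta\Delta$ axial couplings therefore equal their Skyrme model values [19], with errors of order $1/(N_cg_A)$. For $g_A\sim N_c$ this is the $1/N_c^2$ accuracy of Ref. [2]. For $g_A\sim1$ the same ratios hold with errors of order $1/N_c$. Jenkins's consistency condition on the masses [3,4] also applies with $O^{ia}$ as the vertex, and gives a leading splitting proportional to $J^2/N_c$.

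## 6. Other Results

- **The isospin gap closes even without (C).** If some isovector bilinear is nonzero on $\cal M$, Eq. 12 follows as before. Otherwise Eq. 8 holds throughout $\cal M$, and neither flavor responds to a potential applied to the other.

  In that case, let $f(x)$ be smooth, of compact support, and equal to the coordinate $x^1$ over the baryon. Define $Q^0=\int f\,q^\dagger q$ and $Q^a=\int f\,q^\dagger\tau^aq$. For $s>0$ and $\alpha=0,3$, the response functions are

  $$
  \chi^\alpha(s)=i\int_0^\infty dt\,e^{-st}\,\big\langle[Q^\alpha(t),Q^\alpha(0)]\big\rangle .
  \tag{18}
  $$

  They differ only in the sign of the $ud$ cross terms, so $\chi^3=\chi^0+o(N_c)$. Recoil of the baryon contributes $N_c^2/(Ms^2)$ to $\chi^0$, up to a factor close to one, and excited states add positive terms. The Schwarz inequality gives $\chi^3\le2\|Q^3\psi\|^2/s+o(N_c)$. Since $s$ is arbitrary, $\|Q^3\psi\|^2/N_c\to\infty$.

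  For a proton, $Q^+\psi=(Q^1+iQ^2)\psi$ has $I=3/2$, and its squared norm is $2\|Q^3\psi\|^2+O(N_c)$. Equation 7 with $F=Q^+/N_c$ now gives

  $$
  M_{3/2}-M\le\frac{c\,N_c}{\|Q^+\psi\|^2}\longrightarrow0 .
  \tag{19}
  $$

  Confinement is needed only for the rate $1/N_c$ and the structure of the tower.

- **There is a selection rule for any flavors and masses.** Flavor diagonal masses add to Eq. 4 only terms that multiply $B$ by the mass matrix on the left or the right. Consider a particle satisfying the size and mobility conditions of (B), which is the lightest state with its flavor quantum numbers. Suppose that in one of its configurations, all bilinears connecting a set $S$ of flavors to the remaining flavors vanish. Apply $v$ to the flavors in $S$, or to the others, or to all. These potentials conserve every flavor number, so the argument of Sec. 3 goes through. The number of quarks in $S$ must be a multiple of $N_c$, up to $o(N_c)$.

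- **Odd nuclei have isospin towers.** A nuclear ground state of odd baryon number $\cal B$ and isospin of order one has ${\cal B}N_c/2$ quarks of each flavor at leading order. If it is a bound state of finite size, isospin acts freely on its configurations, and the analog of Eq. 12 holds.

- **There is a spacing inequality at large strangeness.** Let $M(k)$ be the lowest baryon mass with $k$ strange quarks, where $k/N_c$ is fixed between zero and one, and suppose this state is a particle as in (B). By the selection rule, some $F=s^\dagger w\,q/N_c$, with $q$ a light quark, is nonzero in its configurations.

  Let $n_+$ and $n_-$ be the squared norms of $F\psi$ and $F^\dagger\psi$, and let $d_\pm=M(k\pm1)-M(k)$. Equation 6 gives $n_+d_++n_-d_-\le O(1/N_c)$. The norms have a common positive limit and differ by $O(1/N_c)$. Each $d_\pm$ is bounded above by a constant, because $[H,F]$ is of order one. It follows that

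  $$
  M(k+1)-2M(k)+M(k-1)\le\frac{c}{N_c}
  \tag{20}
  $$

  for any strange quark mass. This is a one-sided extension, to strangeness of order $N_c$, of the approximately linear spacing found at fixed strangeness in Ref. [4].

## 7. Conclusions

At large $N_c$, quarks of different flavors exert forces of order $N_c$ on each other only through flavor exchange. Confinement requires such a force in the nucleon, and so requires isovector matrix elements of order $N_c$. These produce the baryon tower and the contracted $SU(4)$ algebra.

Whether the axial charge is one of the large matrix elements remains a dynamical question, as do the sign and size of the $J^2/N_c$ term. If $g_A$ were of order one, the long range pion force would be weak, but the $\Delta$ would still lie within $O(1/N_c)$ of the nucleon and the spin-flavor relations would still hold.
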